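\documentclass[a4paper,fleqn,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbd}{\mbox{BB$^\Delta$}}
\newcommand{\Div}{\widehat\Delta}
\newcommand{\Weak}{\Phi^{\Delta}}
\newcommand{\Strong}{\Phi^{\Div}}
\newcommand{\jb}[1]{\mathbin{#1}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\ssteps}{\twoheadrightarrow}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\at}{\mathit{at}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\Ch}{\mathit{Ch}}

\title{The Expressiveness of Divergence Modalities}
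\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two infinitary modal logics for branching bisimilarity with explicit divergence, one with a weak and one with a strong divergence modality. We prove the conjecture of van Glabbeek, Luttik and Tr\v{c}ka that the second is strictly more expressive. In fact, nesting the strong modality yields a hierarchy that is strict at every ordinal, even if $\tau$ is the only action. The hierarchy collapses if either conjunctions or branching are finite. We also determine, in the presence of a visible action, exactly which stuttering-invariant unary divergence modalities each of the two logics can express.
\end{abstract}

\section{Introduction}

Branching bisimilarity with explicit divergence (\bbd) goes back to van Glabbeek and Weijland \cite{GW96}. It abstracts from finite internal activity, but records where a process may engage in infinite internal activity. Van Glabbeek \cite{Gla93} gave a relational and a modal description of it, and van Glabbeek, Luttik and Tr\v{c}ka \cite{GLT09} proved that both agree with the original one. The modal logic has negation, arbitrary conjunctions, a \emph{just-before} modality, and a divergence modality $\Delta$. The formula $\Delta\varphi$ says that on some infinite $\tau$-path $\varphi$ holds \emph{from some point on}.

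Such a characterisation tells us which processes a logic can distinguish. It does not tell us which properties the logic can express. In \cite{GLT09} it is shown that replacing just-before by the stronger \emph{until} modality of \cite{DV95} makes no difference in either respect. That paper also introduces the modality $\Div$, where $\Div\varphi$ says that on some infinite $\tau$-path $\varphi$ holds \emph{throughout}. It proves that the logic with $\Div$ again characterises \bbd, and conjectures that a specific formula of this logic cannot be expressed with $\Delta$. Both modalities have since been used to describe the logic for \bbd: the weak one in the survey \cite{Lut20}, and the strong one in \cite{FGL19}. To our knowledge the conjecture has remained open.

We prove the conjecture, and show that it is the first step of a much longer hierarchy. For every ordinal $\alpha$, formulas in which $\Div$ is nested $\alpha+1$ deep are strictly more expressive than formulas in which it is nested $\alpha$ deep, however the latter use $\Delta$. Thus \bbd{} is characterised by a proper class of logics of strictly increasing expressiveness. The conjectured formula mentions infinitely many actions, but the hierarchy is strict over every alphabet, including $\{\tau\}$. It does depend on infinite conjunctions and on infinite branching: without either of them, $\Div$ can be eliminated.

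This raises the question of which variations on $\Delta$ are harmless. We answer it for all unary modalities that assert the existence of an infinite $\tau$-path and are insensitive to stuttering. These reduce to modalities $\Delta_N$, with $N\subseteq\omega\cup\{\omega\}$, which say that the number of times the argument changes its truth value along the path belongs to $N$. Assuming a visible action, $\Delta_N$ is expressible with $\Delta$ iff $N$ contains, with each of its elements, almost all natural numbers of the same parity, where $\omega$ counts as both even and odd. It is expressible with $\Div$ iff this holds for the element $\omega$.

Two of our tools are borrowed. Decomposing formulas into parts that are monotone along $\tau$-paths is the method of Laroussinie, Pinchinat \& Schnoebelen \cite{LPS95}, which was extended to infinite conjunctions in \cite{GLT09}. Comparing an ill-founded structure with a well-founded one of high rank is the classical way to see that infinitary logic cannot define well-foundedness (cf.\ \cite{LE66}). It cannot be applied directly, because $\Delta\top$ does express ill-foundedness; we have to supply additional divergences that mislead $\Delta$ but not $\Div$. Related separations are known for finitary temporal logics: Emerson \& Halpern \cite{EH86} showed that CTL cannot express `infinitely often on some path', and Rabinovich \& Maoz \cite{RM01} found an infinite hierarchy within CTL$^*$. Those results do not cover infinite conjunctions. Our hierarchy also resembles that of the C-sets, obtained by iterating the Suslin operation (see \cite[Section~29]{Kec95}), but we use no descriptive set theory.

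Section~\ref{sec:logics} fixes the logics. In Section~\ref{sec:conj} we develop a method for showing that two states satisfy the same formulas up to a given complexity, and use it to settle the conjecture. In Section~\ref{sec:hier} we iterate the construction to obtain the hierarchy, and in Section~\ref{sec:elim} we show when it collapses. The classification of the modalities $\Delta_N$ follows in Section~\ref{sec:class}.

\section{Modal logics for \bbd}\label{sec:logics}

Throughout, $A$ is a set of actions containing the silent action $\tau$; the other actions are \emph{visible}. A \emph{system} is a labelled transition system over $A$. We write $s\to t$ for $s\step{\tau}t$, and then call $t$ a \emph{successor} of $s$. The reflexive-transitive closure of $\to$ is $\ssteps$, and \emph{reachable} always refers to $\ssteps$. The notation $s\step{(a)}t$ means that $s\step{a}t$, or that $a=\tau$ and $s=t$. A \emph{divergence} from $s$ is an infinite sequence $s=s_0\to s_1\to\cdots$. A system is \emph{$\lambda$-branching} if every state has at most $\lambda$ successors, and \emph{finitely branching} if every state has finitely many. Neither notion restricts visible transitions.

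\paragraph{Formulas}
The class $\Strong$ is generated by
\[
 \varphi ::= \neg\varphi \mid \textstyle\bigwedge\Phi \mid \varphi\jb{a}\varphi \mid \Delta\varphi \mid \Div\varphi ,
\]
where $a\in A$ and $\Phi$ is any set of formulas. The formulas without $\Div$ form the class $\Weak$. The connectives have their usual meaning, and
\begin{itemize}\itemsep0pt
\item $s\models\varphi\jb{a}\psi$ iff $s\ssteps s''\step{(a)}s'$ for some $s''\models\varphi$ and $s'\models\psi$;
\item $s\models\Delta\varphi$ iff all but finitely many states of some divergence from $s$ satisfy $\varphi$;
\item $s\models\Div\varphi$ iff all states of some divergence from $s$ satisfy $\varphi$.
\end{itemize}
We use $\top$, $\wedge$, $\vee$ and $\bigvee$ as usual. The formula $\Diamond\varphi=\top\jb{\tau}\varphi$ says that a state satisfying $\varphi$ is reachable. As in \cite{LPS95,GLT09}, two formulas are \emph{equivalent}, written $\equiv$, if they hold in the same states of every system. Since $\Delta\varphi\equiv\Diamond\Div\varphi$, admitting $\Delta$ in $\Strong$ is only a convenience.

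By \cite[Section~6]{GLT09}, two states are branching bisimilar with explicit divergence iff they satisfy the same formulas of $\Weak$, and also iff they satisfy the same formulas of $\Strong$. We shall need nothing else about \bbd.

\begin{definition}
The \emph{level} and the \emph{rank} of a formula are the ordinals given by
\[
\begin{array}{l|ccccc}
 & \neg\varphi & \bigwedge\Phi & \varphi\jb{a}\psi & \Delta\varphi & \Div\varphi\\ \hline
\lev & \lev\varphi & \sup_{\varphi\in\Phi}\lev\varphi & \max(\lev\varphi,\lev\psi) & \lev\varphi & \lev\varphi+1\\
\rk & \rk\varphi & \sup_{\varphi\in\Phi}\rk\varphi & \max(\rk\varphi,\rk\psi)+\omega & \rk\varphi+\omega & \rk\varphi+\omega
\end{array}
\]
We write $\Phi_\alpha$ for the class of formulas of level at most $\alpha$; so $\Phi_0=\Weak$. A formula has \emph{width} at most $\kappa$ if each of its conjunctions has at most $\kappa$ conjuncts. It is \emph{finitary} if all its conjunctions are finite.
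\end{definition}

\noindent
For infinite $\kappa$, a formula of width at most $\kappa$ has at most $\kappa$ subformulas, and its level and rank are below $\kappa^+$. This follows by structural induction, using that $\kappa^+$ is regular.

\paragraph{Convex formulas}
A formula $\varphi$ is \emph{downward} if $s\ssteps t$ and $t\models\varphi$ always imply $s\models\varphi$. It is \emph{convex} if $s\ssteps t\ssteps u$, $s\models\varphi$ and $u\models\varphi$ always imply $t\models\varphi$. All formulas $\varphi\jb{a}\psi$ and $\Delta\varphi$ are downward. Downward formulas and their negations are convex, and conjunctions of convex formulas are convex.

Let $F$ be a set of downward formulas. An \emph{$F$-type} is a formula $\bigwedge(G\cup\{\neg d\mid d\in F\setminus G\})$ with $G\subseteq F$, and $\T_F$ is the set of $F$-types. Types are convex, and every state satisfies exactly one $F$-type. Every Boolean combination of members of $F$, finite or not, is equivalent to a disjunction of $F$-types.

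Let $s\models\varphi\U\chi$ mean that there is a path $s=s_0\to\cdots\to s_n$ ($n\geq0$) with $s_n\models\chi$ and $s_i\models\varphi$ for all $i<n$. For $\alpha=0$, the next lemma is in essence the elimination of until from \cite{GLT09}.

\begin{lemma}\label{lem:until}
If $\varphi,\chi\in\Phi_\alpha$, then $\varphi\U\chi$ is equivalent to a formula in $\Phi_\alpha$.
\end{lemma}
\begin{proof}
We first show by structural induction that every formula of $\Phi_\alpha$ is equivalent to a Boolean combination of downward formulas of $\Phi_\alpha$. Only $\Div\psi$ needs attention. By induction $\psi\equiv\bigvee\T$ for a set $\T$ of types, and convexity gives
$\Div\psi\equiv\bigvee_{t\in\T}(t\wedge\Diamond(t\wedge\Div\psi))$.

So we may write $\varphi\equiv\bigvee\T$ with $\T\subseteq\Phi_\alpha$ a set of convex formulas. Put $\chi_0=\chi$ and $\chi_{n+1}=\bigvee_{t\in\T}(t\wedge(t\jb{\tau}\chi_n))$. By induction on $n$ and convexity, $\chi_n$ implies $\varphi\U\chi$. Conversely, if $\varphi\U\chi$ is witnessed by a path with $n$ transitions, then $\chi_n$ holds. Hence $\varphi\U\chi\equiv\bigvee_n\chi_n$.
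\end{proof}

\section{$\Div$ is more expressive than $\Delta$}\label{sec:conj}

No two states are distinguished by $\Strong$ unless they are distinguished by $\Weak$. To refute a proposed translation we must therefore use states that depend on it, and that agree only on formulas up to its rank.

\subsection{Approximations}

\begin{definition}
Let $\zeta$ be an ordinal. A \emph{$\zeta$-approximation} on a system is a family $(\sim_\delta)_{\delta\leq\zeta}$ of symmetric relations, with ${\sim_\delta}\subseteq{\sim_\varepsilon}$ for $\varepsilon\leq\delta$, that satisfies the following conditions whenever the indices are at most $\zeta$:
\begin{itemize}\itemsep0pt
\item[(S)] if $x\sim_{\delta+1}y$ and $x\step{a}x'$, then $y\step{a}y'$ for some $y'$ with $x'\sim_\delta y'$;
\item[(W)] if $x\sim_{\delta+\omega}y$, $(x_k)_{k\in\omega}$ is a divergence from $x$ and $K\in\omega$, then there is a divergence from $y$ of which all but finitely many states are $\sim_\delta$-related to some $x_k$ with $k\geq K$.
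\end{itemize}
It \emph{dominates} a $\zeta$-approximation $\sim'$ if moreover
\begin{itemize}
\item[(H)] if $x\sim_{\delta+\omega}y$ and $(x_k)_{k\in\omega}$ is a divergence from $x$, then there is a divergence from $y$ of which every state is $\sim'_\delta$-related to some $x_k$.
\end{itemize}
\end{definition}

\noindent
If $x\sim_{\delta+\omega}y$, then $x\sim_{\delta+n}y$ for all finite $n$. So, by repeated use of (S), every finite path from $x$ is \emph{$\delta$-matched} by a path from $y$: the two paths carry the same actions, and corresponding states are $\sim_\delta$-related.

\begin{lemma}\label{lem:transfer}
Let $\sim^\ell$, for $\ell\leq\alpha$, be $\zeta$-approximations such that $\sim^\ell$ dominates $\sim^{\ell'}$ whenever $\ell'<\ell$. If $\lev\varphi\leq\ell\leq\alpha$, $\rk\varphi\leq\delta\leq\zeta$ and $x\sim^\ell_\delta y$, then $x\models\varphi$ iff $y\models\varphi$.
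\end{lemma}
\begin{proof}
We use structural induction on $\varphi$, for all $\ell$ and $\delta$ at once. Negation and conjunction are immediate. In the other cases $\rk\varphi=\rho+\omega$, where $\rho$ bounds the ranks of the arguments, and so $x\sim^\ell_{\rho+\omega}y$. By symmetry it suffices to derive $y\models\varphi$ from $x\models\varphi$.
\begin{enumerate}\itemsep0pt
\item If $\varphi=\psi\jb{a}\chi$, we $\rho$-match the witnessing path and apply the induction hypothesis to $\psi$ and $\chi$.
\item If $\varphi=\Delta\psi$, take a divergence $(x_k)$ from $x$ with $x_k\models\psi$ for all $k\geq K$. By (W) and the induction hypothesis, $y\models\Delta\psi$.
\item If $\varphi=\Div\psi$, then $\ell'=\lev\psi<\ell$. By (H) there is a divergence from $y$ each state of which is $\sim^{\ell'}_\rho$-related to a state satisfying $\psi$. By the induction hypothesis, $y\models\Div\psi$.\qedhere
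\end{enumerate}
\end{proof}

The states of our systems will carry counters. Given $\zeta$, a \emph{counter} is an ordinal $\xi\leq\zeta$ or the symbol $\infty$, which is greater than all ordinals. We write $\eta\prec\xi$ if $\eta<\xi$ or $\eta=\xi=\infty$. The only infinite $\prec$-descending sequence is $\infty,\infty,\dots$. Two counters are \emph{$\delta$-close} if they are equal or both at least $\delta$. For $\delta<\zeta$ we have:
\begin{itemize}
\item[(C)] if $\xi$ and $\xi'$ are $(\delta+1)$-close and $\eta\prec\xi$, then some $\eta'\prec\xi'$ is $\delta$-close to $\eta$.
\end{itemize}
Indeed, take $\eta'=\eta$ if $\xi=\xi'$, and $\eta'=\min(\eta,\delta)$ otherwise.

\subsection{Proof of the conjecture}

Let $a_0,a_1,\dots$ and $b_0,b_1,\dots$ be distinct visible actions. The formula that \cite{GLT09} conjectures to be inexpressible in $\Weak$ is
\[
 \theta=\Div\psi,\qquad\text{where}\quad
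 \psi=\bigvee_{i\in\omega}\bigl(\neg(\top\jb{a_i}\top)\wedge(\top\jb{b_i}\top)\bigr).
\]
(It is written there with until in place of just-before; with left argument $\top$ these coincide.)

\begin{theorem}\label{thm:conj}
No formula in $\Weak$ is equivalent to $\theta$. More precisely, if $\kappa$ is infinite and $\varphi\in\Weak$ has width at most $\kappa$, then $\varphi$ and $\theta$ differ in a system with at most $\kappa$ states.
\end{theorem}
\begin{proof}
Let $\zeta=\rk\varphi<\kappa^+$. For each $n\in\omega$, \emph{layer} $n$ consists of a \emph{good} state $g_{n,\xi}$ for every counter $\xi$, and one \emph{flawed} state $f_n$. There is one further state $z$. The $\tau$-transitions are
\[
 g_{n,\xi}\to g_{n+1,\eta}\ \ (\eta\prec\xi),\qquad
 g_{n,\xi}\to f_{n+1},\qquad
 f_n\to x\ \ (x\text{ in layer }n+1).
\]
Every state in layer $n$ has an $a_{n+1}$-transition to $z$, and every good state in layer $n$ also has a $b_n$-transition to $z$. This system has at most $\kappa$ states.

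From a state in layer $n$, an $a_i$-transition can be reached iff $i>n$. A $b_i$-transition can be reached from $g_{n,\xi}$ iff $i\geq n$, and from $f_n$ iff $i>n$. So $\psi$ holds precisely in the good states. Counters descend along a path of good states, and hence $g_{0,\infty}\models\theta$ and $g_{0,\zeta}\not\models\theta$.

Let $\sim_\delta$ relate each state to itself, and $g_{n,\xi}$ to $g_{n,\xi'}$ if $\xi$ and $\xi'$ are $\delta$-close. Condition (S) follows from (C). For (W), let $x$ and $y$ be related states in layer $n$, and let $(x_k)$ be a divergence from $x$. As $x_2$ is in layer $n+2$, the sequence $y,f_{n+1},x_2,x_3,\dots$ is a divergence from $y$, and it is as required. So we have a $\zeta$-approximation. By Lemma~\ref{lem:transfer} with $\alpha=0$, the states $g_{0,\infty}$ and $g_{0,\zeta}$ agree on $\varphi$.
\end{proof}

\section{A hierarchy of logics for \bbd}\label{sec:hier}

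Above, a flawed state could be recognised by a formula of level $0$. To go higher, we shall make the flaws themselves hard to recognise. We shall also do without visible actions, so we first need another way to tell layers apart.

\subsection{Defining positions without visible actions}

Let $P$ be a partially ordered set of \emph{positions}. A \emph{$P$-layered system} is a system $T$ that has only $\tau$-transitions, together with a map $\pos$ from its states to $P$ such that $x\to y$ implies $\pos(x)\leq\pos(y)$.

\begin{lemma}\label{lem:positions}
Let $\kappa$ be infinite and $|P|\leq\kappa$. There are a system $M$ with $\kappa$ states and only $\tau$-transitions, and for each $p\in P$ a set $E_p$ of states of $M$ and a formula $\at_p\in\Weak$ of width at most $\kappa$, with the following property. For a $P$-layered system $T$, let $T^+$ be the disjoint union of $T$ and $M$, with additional transitions from each state $x$ of $T$ to all states in $E_{\pos(x)}$. Then, in $T^+$, the formula $\at_p$ holds precisely in the states of $T$ with position $p$.
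\end{lemma}
\begin{proof}
The states of $M$ are $d$, $l$, and $u_\xi$, $v_\xi$ for $\xi<\kappa$. Its transitions are
\[
 l\to l,\qquad u_\xi\to d,\qquad u_\xi\to l,\qquad u_\xi\to v_\eta\ \ (\eta<\xi),\qquad v_\xi\to v_\xi,\qquad v_\xi\to u_\xi .
\]
Define recursively
\[
 \sigma_\xi=\Bigl(\Delta\top\wedge\bigwedge_{\eta<\xi}\Delta\sigma_\eta\Bigr)\jb{\tau}\neg\Delta\top\qquad(\xi<\kappa).
\]
We claim that, in $M$, the formula $\sigma_\xi$ holds precisely in the states $u_\eta$ and $v_\eta$ with $\eta\geq\xi$, and that $\Delta\sigma_\xi$ holds in the same states except $u_\xi$. We use induction on $\xi$. Only $d$ satisfies $\neg\Delta\top$, and only the states $u_\eta$ have a transition to $d$. By the induction hypothesis, $u_\eta$ satisfies the left argument of $\sigma_\xi$ iff $\eta\geq\xi$. So $\sigma_\xi$ holds iff such a $u_\eta$ is reachable, which gives the first part. Every divergence in $M$ ends in the loop at $l$ or at some $v_\eta$. So $\Delta\sigma_\xi$ holds iff some $v_\eta$ with $\eta\geq\xi$ is reachable, which gives the second part.

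Fix an injection $\iota:P\to\kappa$, and put $E_p=\{u_{\iota(p)}\}\cup\{v_\xi\mid\xi<\kappa\}$. No transition of $T^+$ leaves $M$, so the claim remains valid in $T^+$. The states of $T$ satisfy all $\sigma_\xi$ and all $\Delta\sigma_\xi$, because these formulas are downward. Hence $\bigwedge_{\xi<\kappa}\sigma_\xi$ holds precisely in $T$, and $\sigma_\xi\wedge\neg\Delta\sigma_\xi$ holds only in $u_\xi$. It follows that
\[
 \rho_p=\Bigl(\bigwedge_{\xi<\kappa}\sigma_\xi\Bigr)\jb{\tau}\bigl(\sigma_{\iota(p)}\wedge\neg\Delta\sigma_{\iota(p)}\bigr)
\]
holds in a state iff a state of $T$ with position $p$ is reachable from it. Since positions do not decrease along transitions, we can take
\begin{equation}\label{eq:at}
 \at_p=\rho_p\wedge\bigwedge_{q<p}\neg\rho_q .\qedhere
\end{equation}
\end{proof}

\subsection{The separating formulas}

Fix an ordinal $\alpha$. The positions are the pairs $(\mu,n)$ with $\mu\leq\alpha$ and $n\in\omega$, together with a greatest position $\mathit{end}$. We put $(\mu,n)<(\nu,m)$ if $\mu>\nu$, or if $\mu=\nu$ and $n<m$. Take $M$ and the formulas $\at_p$ from Lemma~\ref{lem:positions}, with $\kappa=|\alpha|+\aleph_0$. By recursion on $\mu\leq\alpha$, define
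\begin{align*}
 \beta_\mu&=\at_{\mathit{end}}\vee\bigvee_{\nu<\mu}\bigl(\at_{(\nu,0)}\wedge\neg\theta_\nu\bigr),\\
 \psi_\mu&=\bigvee_{n\in\omega}\bigl(\at_{(\mu,n)}\wedge\neg(\at_{(\mu,n)}\jb{\tau}\beta_\mu)\bigr),\\
 \theta_\mu&=\Div\psi_\mu .
\end{align*}
By induction, $\theta_\mu$ has level $\mu+1$ and width at most $|\alpha|+\aleph_0$.

For every ordinal $\zeta$ we define a layered system $T_\zeta$. It has one state $z$ at position $\mathit{end}$. At position $(\mu,n)$ it has a good state $g^\mu_{n,\xi}$ for every counter $\xi$, and a flawed state $f^\mu_{n,\gamma}$ for every $\gamma$ that is either an ordinal below $\mu$ or the symbol $*$. The transitions are as follows.
\begin{enumerate}\itemsep0pt
\item Every state at $(\mu,n)$ has transitions to all flawed states at $(\mu,n+1)$, and to $g^\nu_{0,\infty}$ for all $\nu<\mu$.
\item $g^\mu_{n,\xi}\to g^\mu_{n+1,\eta}$ for all $\eta\prec\xi$.
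\item $f^\mu_{n,\gamma}\to g^\mu_{n+1,\eta}$ for all counters $\eta$.
\item $f^\mu_{n,*}\to z$, and $f^\mu_{n,\gamma}\to g^\gamma_{0,\zeta}$ for $\gamma<\mu$.
\end{enumerate}
The transition in clause 4 is the flaw. We shall see that it takes a formula of level $\gamma+1$, or else one of high rank, to notice the flaw of $f^\mu_{n,\gamma}$. From here on we work in $T_\zeta^+$.

\begin{lemma}\label{lem:truth}
For all $\mu\leq\alpha$ we have $g^\mu_{0,\infty}\models\theta_\mu$ and $g^\mu_{0,\zeta}\not\models\theta_\mu$.
\end{lemma}
\begin{proof}
We use induction on $\mu$. Let $x$ be a state at $(\mu,n)$. Transitions within $T_\zeta$ strictly increase the position, so $x$ is the only state at $(\mu,n)$ that is reachable from $x$. Also $x\not\models\beta_\mu$. Hence $x\models\psi_\mu$ iff no successor of $x$ satisfies $\beta_\mu$. By the induction hypothesis, the successors of $x$ that satisfy $\beta_\mu$ are exactly those provided by clause 4. So $\psi_\mu$ holds precisely in the states $g^\mu_{n,\xi}$. A divergence through these states has descending counters. There is one from $g^\mu_{0,\infty}$, and none from $g^\mu_{0,\zeta}$.
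\end{proof}

\subsection{The hierarchy is strict}

For $\ell\leq\mu\leq\alpha$, $n\in\omega$ and $\delta\leq\zeta$, let
\[
 B^\ell_\delta(\mu,n)=\{g^\mu_{n,\xi}\mid\xi\geq\delta\}\cup\{f^\mu_{n,\gamma}\mid\ell\leq\gamma<\mu\}.
\]
Put $x\sim^\ell_\delta y$ if $x=y$, or if $x,y\in B^\ell_\delta(\mu,n)$ for some $\mu\geq\ell$ and some $n$. These relations are symmetric, and they shrink as $\ell$ or $\delta$ grows.

\begin{lemma}\label{lem:approx}
Each $\sim^\ell$ is a $\zeta$-approximation, and $\sim^\ell$ dominates $\sim^{\ell'}$ whenever $\ell'<\ell$.
\end{lemma}
\begin{proof}
All three conditions are trivial for $x=y$. So it suffices to consider $x,y\in B^\ell_{\delta+1}(\mu,n)$ with $\delta<\zeta$. These states have the same successors in $M$, and the same successors under clause 1. Moreover $y\to g^\mu_{n+1,\eta}$ for all $\eta\leq\delta$. Thus a successor $x'$ of $x$ that is not a successor of $y$ is of one of two kinds:
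\begin{itemize}\itemsep0pt
\item[(a)] $x'=g^\mu_{n+1,\eta}$ with $\eta>\delta$;
\item[(b)] $x'=g^\gamma_{0,\zeta}$ with $\ell\leq\gamma<\mu$.
\end{itemize}
For (S), a common successor is matched by itself. In case (a) we use $y\to g^\mu_{n+1,\delta}$, and both targets lie in $B^\ell_\delta(\mu,n+1)$. In case (b) we use $y\to g^\gamma_{0,\infty}$, and both targets lie in $B^\ell_\delta(\gamma,0)$.

For (W) and (H), let $(x_k)$ be a divergence from $x$. We construct a divergence $y,y_1,x_2,x_3,\dots$ from $y$. If $y\to x_1$, let $y_1=x_1$. If $x_1$ is of kind (b), let $y_1=g^\gamma_{0,\infty}$; this state has all the successors of $x_1$, and $x_1\sim^\ell_\delta y_1$. If $x_1$ is of kind (a), then every flawed state at $(\mu,n+1)$ is a successor of $y$ and has all the successors of $x_1$. Taking $y_1=f^\mu_{n+1,*}$ completes the proof of (W).

For (H), suppose that $\ell'<\ell$. Then $\ell'<\mu$, so in case (a) we may take $y_1=f^\mu_{n+1,\ell'}$ instead. This state lies in $B^{\ell'}_\delta(\mu,n+1)$, as does $x_1$. In all cases we now have $x\sim^{\ell'}_\delta y$ and $x_1\sim^{\ell'}_\delta y_1$, as required.
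\end{proof}

\begin{theorem}\label{thm:hier}
For every set of actions and every ordinal $\alpha$, the formula $\theta_\alpha\in\Phi_{\alpha+1}$ is not equivalent to a formula in $\Phi_\alpha$. If $\kappa\geq|\alpha|+\aleph_0$ and $\varphi\in\Phi_\alpha$ has width at most $\kappa$, then $\varphi$ and $\theta_\alpha$ differ in a system with at most $\kappa$ states and only $\tau$-transitions.
\end{theorem}
\begin{proof}
Let $\zeta=\rk\varphi<\kappa^+$. Then $T_\zeta^+$ has at most $\kappa$ states. We have $g^\alpha_{0,\infty}\sim^\alpha_\zeta g^\alpha_{0,\zeta}$, so by Lemmas~\ref{lem:approx} and~\ref{lem:transfer} these states agree on $\varphi$. By Lemma~\ref{lem:truth} they disagree on $\theta_\alpha$.
\end{proof}

\noindent
Since $\Weak\subseteq\Phi_\alpha\subseteq\Strong$, we obtain the following.

\begin{corollary}
The logics $\Phi_\alpha$ all characterise \bbd, and their expressiveness increases strictly with $\alpha$. Restricted to formulas of width at most an infinite cardinal $\kappa$, the hierarchy has length exactly $\kappa^+$.\qed
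\end{corollary}

\begin{remark}
Theorems~\ref{thm:conj} and~\ref{thm:hier} remain valid if $\varphi$ may also use, without raising its level, two further kinds of modality. The first is the next-step modality of Hennessy-Milner Logic \cite{HM85}. The second is any modality that asserts the existence of a divergence with a property that does not depend on finite prefixes, such as `infinitely often'. Let these modalities add $\omega$ to the rank. In the induction of Lemma~\ref{lem:transfer}, the first is handled by (S). The second is preserved because the divergence that we constructed for (W) differs from the given one in at most two states.
\end{remark}

\section{Eliminating $\Div$}\label{sec:elim}

The separations above use infinite conjunctions and infinite branching. We now show that both are needed, and that the cardinal in Theorem~\ref{thm:conj} is optimal.

For a set $\T$ of convex formulas, put
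\[
 \Step_\T(\chi)=\bigvee_{t\in\T}\Bigl(t\wedge\bigl(\Delta t\vee(t\jb{\tau}(\neg t\wedge\chi))\bigr)\Bigr).
\]
By convexity, $s\models\Step_\T(\chi)$ iff for some $t\in\T$ one of the following exists:
\begin{itemize}\itemsep0pt
\item a divergence from $s$ that satisfies $t$ throughout;
\item a path $s=s_0\to\cdots\to s_n$ with $n\geq1$, $s_i\models t$ for $i<n$, and $s_n\models\neg t\wedge\chi$.
\end{itemize}

\begin{lemma}\label{lem:iterate}
Let $\T$ be a set of convex formulas, let $\varphi=\bigvee\T$, and define $X_\xi=\bigwedge_{\eta<\xi}\Step_\T(X_\eta)$ for all ordinals $\xi$.
\begin{enumerate}\itemsep0pt
\item[(i)] If $\T$ has $n<\omega$ elements, then $\Div\varphi\equiv X_{n+1}$.
\item[(ii)] If $\lambda$ is infinite, then $\Div\varphi$ and $X_{\lambda^+}$ agree on all $\lambda$-branching systems.
\end{enumerate}
\end{lemma}
\begin{proof}
A divergence witnessing $\Div\varphi$ starts in some $t\in\T$. It either stays in $t$, or leaves $t$ at a state that again satisfies $\Div\varphi$. So, by induction, $\Div\varphi$ implies every $X_\xi$. It remains to prove the converse implications.

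(i) Let $s_1\models X_{n+1}$, and unfold the definition $n+1$ times. If the first alternative above ever applies, then $s_1\models\Div\varphi$. Otherwise we find $s_1\ssteps\cdots\ssteps s_{n+2}$ and $t_1,\dots,t_{n+1}\in\T$ with $s_i\models t_i$ and $s_{i+1}\not\models t_i$. Then $t_i=t_j$ for some $i<j$, which contradicts convexity.

(ii) Let $s\models X_{\lambda^+}$, and let $R$ be the set of states reachable from $s$. Then $|R|\leq\lambda$. The subsets of $R$ defined by the $X_\xi$ decrease, so $X_\xi$ and $X_{\xi+1}$ agree on $R$ for some $\xi<\lambda^+$. Every state in $R$ that satisfies $X_\xi$ therefore satisfies $\Step_\T(X_\xi)$. So it either satisfies $\Div\varphi$, or has a nonempty path through states satisfying $\varphi$ to a state in $R$ satisfying $X_\xi$. Concatenating such paths, starting from $s$, yields $s\models\Div\varphi$.
\end{proof}

\noindent
The disjuncts of the argument of $\theta$ are convex. Combining part (ii) with Theorem~\ref{thm:conj}, we find the exact cost of expressing $\theta$.

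\begin{corollary}
For every infinite $\lambda$, the least width of a formula in $\Weak$ that agrees with $\theta$ on all $\lambda$-branching systems is $\lambda^+$.\qed
\end{corollary}

\begin{theorem}\label{thm:elim}
Let $\chi\in\Strong$, and let $\kappa$ and $\lambda$ be infinite cardinals.
\begin{enumerate}\itemsep0pt
\item[(i)] If $\chi$ is finitary, then it is equivalent to a finitary formula in $\Weak$.
\item[(ii)] If $\chi$ has width at most $\kappa$, then it agrees on all finitely branching systems with some formula in $\Weak$ of width at most $\kappa$.
\item[(iii)] If $\kappa^\lambda=\kappa$, then (ii) also holds for $\lambda$-branching systems.
\end{enumerate}
\end{theorem}
\begin{proof}
By structural induction it is enough to treat $\chi=\Div\varphi$ with $\varphi\in\Weak$. The formula $\varphi$ is a Boolean combination of the set $D$ of its subformulas of the form $\psi\jb{a}\psi'$ or $\Delta\psi$, and these are downward. In case (i) the set $D$ is finite. So $\varphi$ is equivalent to a finite disjunction of $D$-types, and Lemma~\ref{lem:iterate}(i) applies.

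In the other cases $|D|\leq\kappa$. Let $\mathcal F$ consist of the subsets of $D$ that are finite in case (ii), and of size at most $\lambda$ in case (iii). Define
\[
 Y_\xi=\varphi\wedge\bigwedge_{\eta<\xi}\ \bigwedge_{F\in\mathcal F}\Step_{\T_F}(Y_\eta).
\]
As before, $\Div\varphi$ implies every $Y_\xi$. We shall use the following observation. Let $R$ be a set of states that is finite in case (ii), and of size at most $\lambda$ in case (iii). Then there is an $F\in\mathcal F$ such that states in $R$ with the same $F$-type agree on $\varphi$. To obtain it, select for each pair in $R$ that disagrees on $\varphi$ a member of $D$ on which it disagrees.

(ii) The formula $Y_\omega$ has width at most $\kappa$. We show by induction on $n$ that a state $s\models Y_n$ of a finitely branching system has a $\tau$-path with $n$ transitions that satisfies $\varphi$ throughout. K\"onig's Lemma then shows that $Y_\omega$ implies $\Div\varphi$. The case $n=0$ is clear. Let $s\models Y_{n+1}$, and choose $F$ for the finite set of states reachable from $s$ in at most $n+1$ steps. Consider the path witnessing $\Step_{\T_F}(Y_n)$. If it keeps the $F$-type of $s$ for $n+1$ transitions, we are done. Otherwise it leads, in at least one step and through states satisfying $\varphi$, to a state satisfying $Y_n$, and the induction hypothesis applies.

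(iii) The formula $Y_{\lambda^+}$ has width at most $\kappa$, because $|\mathcal F|\leq\kappa^\lambda=\kappa$ and both $|\T_F|$ and $\lambda^+$ are at most $2^\lambda\leq\kappa$. Let $s\models Y_{\lambda^+}$, and choose $F$ for the set $R$ of states reachable from $s$. For some $\xi<\lambda^+$, the formulas $Y_\xi$ and $Y_{\xi+1}$ agree on $R$. Every state in $R$ that satisfies $Y_\xi$ then satisfies $\varphi\wedge\Step_{\T_F}(Y_\xi)$, and by the choice of $F$ the witnessing path satisfies $\varphi$ throughout. We conclude as in Lemma~\ref{lem:iterate}(ii).
\end{proof}

\noindent
There are arbitrarily large $\kappa$ with $\kappa^\lambda=\kappa$. So if the width is unrestricted, any fixed bound on the branching makes the hierarchy collapse.

\section{Other divergence modalities}\label{sec:class}

A \emph{change} of $\varphi$ on a $\tau$-path is a transition of that path whose source and target disagree on $\varphi$.

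\begin{definition}
For $N\subseteq\omega\cup\{\omega\}$, let $s\models\Delta_N\varphi$ iff there is a divergence from $s$ on which the number of changes of $\varphi$ belongs to $N$. A logic is \emph{closed} under $\Delta_N$ if, for each of its formulas $\varphi$, it contains a formula equivalent to $\Delta_N\varphi$.
\end{definition}

\noindent
For instance, $\Div\varphi\equiv\varphi\wedge\Delta_{\{0\}}\varphi$. In a state satisfying $\varphi$, the formula $\Delta\varphi$ says that some divergence has a finite, even number of changes.

Up to stuttering, an infinite sequence of truth values is determined by its first value and its number of changes. Consider any modality saying that the truth values of $\varphi$ along some divergence form a sequence in a given stuttering-closed set. It can be written as $(\varphi\wedge\Delta_N\varphi)\vee(\neg\varphi\wedge\Delta_{N'}\varphi)$. Since $\Delta_N\varphi\equiv\Delta_N\neg\varphi$, our logics are closed under it iff they are closed under both $\Delta_N$ and $\Delta_{N'}$. So it suffices to classify the sets $N$, for which we use two conditions:
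\begin{itemize}\itemsep0pt
\item[(I)] if $\omega\in N$, then $N$ contains all but finitely many natural numbers;
\item[(F)] if $n\in N$ is finite, then $n+2j\in N$ for all but finitely many $j\in\omega$.
\end{itemize}

\subsection{The conditions are sufficient}

\begin{lemma}\label{lem:suff}
If $N$ satisfies {\rm(I)}, then $\Strong$ is closed under $\Delta_N$. If $N$ satisfies {\rm(I)} and {\rm(F)}, then so is $\Weak$.
\end{lemma}
\begin{proof}
It suffices to express $\varphi\wedge\Delta_N\varphi$, since we can do the same for $\neg\varphi$ and take the disjunction. For every $n\in N$ we shall find a formula $\sigma_n$ of the logic that is implied by $\varphi\wedge\Delta_{\{n\}}\varphi$ and implies $\varphi\wedge\Delta_N\varphi$. Then $\bigvee_{n\in N}\sigma_n$ is as required.

Let $\varphi_i$ be $\varphi$ for even $i$, and $\neg\varphi$ for odd $i$. For finite $n$, put
\[
 \Ch_n(\chi)=\varphi_0\wedge\bigl(\varphi_0\U(\varphi_1\wedge(\varphi_1\U\cdots(\varphi_n\wedge(\varphi_n\U(\varphi_n\wedge\chi)))\cdots))\bigr).
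\]
This says that $\varphi$ holds, and that some finite $\tau$-path with exactly $n$ changes of $\varphi$ ends in a state satisfying $\chi$. By Lemma~\ref{lem:until} it can be expressed in whichever of the two logics contains $\varphi$ and $\chi$.

If $\omega\in N$, then by (I) there is a finite $k$ such that $N$ contains all numbers from $k$ on, and we take $\sigma_\omega=\Ch_k(\Delta\top)$. For finite $n$ we have $\varphi\wedge\Delta_{\{n\}}\varphi\equiv\Ch_n(\Div\varphi_n)$. This settles the case of $\Strong$.

Now let $\varphi\in\Weak$ and let $n\in N$ be finite. By (F) there is a $k$ with $n+2j\in N$ for all $j\geq k$. Write $\psi=\varphi_n$, and define
\[
 e_0=\Delta\psi,\qquad e_{j+1}=\Diamond(\neg\psi\wedge\Diamond(\psi\wedge e_j)),\qquad t_j=\psi\wedge e_j\wedge\neg e_{j+1}.
\]
Each $e_j$ is downward. Each $t_j$ is convex: if $x\ssteps y\ssteps z$ and both $x$ and $z$ satisfy $t_j$, then $y\models e_j\wedge\neg e_{j+1}$, and $y\models\psi$ because otherwise $x\models e_{j+1}$. By Lemma~\ref{lem:iterate}(i), $\Div\bigvee_{j<k}t_j$ is equivalent to a formula $\pi\in\Weak$. We take $\sigma_n=\Ch_n(e_k\vee\pi)$.

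Suppose that a state satisfies $\Div\psi$ but not $e_k$. Every state on the witnessing divergence satisfies $\psi\wedge e_0\wedge\neg e_k$, and hence some $t_j$ with $j<k$. Thus $\Div\psi$ implies $e_k\vee\pi$, and $\varphi\wedge\Delta_{\{n\}}\varphi$ implies $\sigma_n$.

Conversely, a state satisfying $\pi$ has a divergence without changes, and a state satisfying $\psi\wedge e_k$ has one with $2j$ changes for some finite $j\geq k$. So $\sigma_n$ yields a divergence with $n$ or $n+2j$ changes, and both numbers are in $N$.
\end{proof}

\subsection{The conditions are necessary}

The system $M$ of Lemma~\ref{lem:positions} contains divergences of its own, which would disturb the counting. We therefore assume a visible action $a$ and use it to mark positions.

Let $P$ be countable, with an injection $\iota:P\to\omega$. We extend a $P$-layered system $T$ with states $m_i$ ($i\in\omega$), with transitions $m_{i+1}\step{a}m_i$, and with a transition $x\step{a}m_{\iota(\pos(x))}$ for each state $x$ of $T$. Put $\chi_0=\neg(\top\jb{a}\top)$ and $\chi_{i+1}=\top\jb{a}\chi_i$. Among the new states, $\chi_i$ holds only in $m_i$. With $\rho_p=\top\jb{a}\chi_{\iota(p)}$, the formula \eqref{eq:at} again singles out position $p$ among the states of $T$. So every set of positions is defined by a formula in $\Weak$ that does not depend on $T$.

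In the next two proofs this extension is left implicit. It adds no $\tau$-transitions. Our approximations will be the identity on the states $m_i$, and will otherwise relate only states at the same position, so (S) always holds for the $a$-transitions.

\begin{lemma}\label{lem:necI}
If $N$ violates {\rm(I)}, then there is a $\varphi\in\Weak$ such that $\Delta_N\varphi$ is not equivalent to a formula in $\Strong$.
\end{lemma}
\begin{proof}
We have $\omega\in N$, while infinitely many natural numbers lie outside $N$. Let $P=\omega$, and let $\varphi$ define the even positions. Given $\chi\in\Strong$, let $\zeta=\rk\chi$. At position $n$ we put a state $g_{n,\xi}$ for every counter $\xi$. The transitions are $g_{n,\xi}\to g_{n+1,\eta}$ for $\eta\prec\xi$, and a loop $g_{n,\xi}\to g_{n,\xi}$ if $n\notin N$.

The state $g_{0,\infty}$ has a divergence with $\omega$ changes. Every divergence from $g_{0,\zeta}$ ends in a loop at some position $n\notin N$, and then has exactly $n$ changes. So these two states disagree on $\Delta_N\varphi$.

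Let $\sim_\delta$ relate states at the same position with $\delta$-close counters. Then (S) follows from (C). Let $x\sim_{\delta+\omega}y$, let $(x_k)$ be a divergence from $x$, and let $K\in\omega$. The divergence either stays at one position eventually, or visits all positions beyond that of $x$. In both cases some $x_k$ with $k\geq K$ has a loop. We $\delta$-match the path $x_0,\dots,x_k$ from $y$. The state reached also has a loop, which we repeat forever. This proves (W), and shows that $\sim$ dominates itself. Lemma~\ref{lem:transfer}, with $\alpha=\lev\chi$ and all $\sim^\ell$ equal to $\sim$, shows that $g_{0,\infty}$ and $g_{0,\zeta}$ agree on $\chi$.
\end{proof}

\begin{lemma}\label{lem:necF}
If $N$ satisfies {\rm(I)} but violates {\rm(F)}, then $\Weak$ is not closed under $\Delta_N$.
\end{lemma}
\begin{proof}
There is a finite $r\in N$ such that $J=\{j\in\omega\mid r+2j\notin N\}$ is infinite. By (I), $\omega\notin N$. We take positions
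\[
 U_0<\dots<U_{r-1}<G_0<F_0<G_1<F_1<\cdots .
\]
Let $\varphi\in\Weak$ define the set consisting of all $G_n$ and of those $U_i$ for which $r-i$ is even.

Given $\chi\in\Weak$, let $\zeta=\rk\chi$. The states are $u_{i,\xi}$ at $U_i$, for $\xi\in\{\zeta,\infty\}$; $g_{n,j,\xi}$ at $G_n$, for $j\in\omega$ and every counter $\xi$; and flawed states $f_{n,j}$ at $F_n$, for $j\in\omega$. The index $j$ counts the flawed states visited before. Writing $u_{r,\xi}$ for $g_{0,0,\xi}$, the transitions are
\begin{align*}
 &u_{i,\xi}\to u_{i+1,\xi}\ \ (i<r), && g_{n,j,\xi}\to g_{n+1,j,\eta}\ \ (\eta\prec\xi),\\
 &g_{n,j,\xi}\to f_{n,j}, && f_{n,j}\to g_{n+1,j+1,\eta}\ \ (\eta\neq\infty\text{ or }j+1\in J).
\end{align*}
A divergence from $u_{0,\xi}$ that visits $j$ flawed states has $r+2j$ changes of $\varphi$, and one that visits infinitely many has $\omega$ changes. From $u_{0,\infty}$ there is a divergence with $j=0$. Consider a divergence from $u_{0,\zeta}$ with $j$ finite. Its counters cannot descend forever from an ordinal, so it visits a flawed state, and after the last one its counter is $\infty$. This forces $j\in J$. Hence $u_{0,\infty}\models\Delta_N\varphi$ and $u_{0,\zeta}\not\models\Delta_N\varphi$.

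Let $\sim_\delta$ relate two states at the same position if they are flawed or have $\delta$-close counters; the index $j$ is ignored. Condition (S) follows from (C), except for transitions out of flawed states and out of the states $u_{i,\xi}$ with $i<r$. A transition from a flawed state to counter $\eta$ is matched by one to counter $\min(\eta,\zeta)$. Related states $u_{i,\xi}$ have unique successors, which are related again.

For (W), let $x\sim_{\delta+\omega}y$ and let $(x_k)$ be a divergence from $x$. First suppose that it visits infinitely many flawed states. We cut it at these states into finite paths, and $\delta$-match these one after the other. This is possible because each matching path ends in a flawed state at the same position as the original, and such states are $\sim_{\delta+\omega}$-related.

Otherwise there is a $j$ such that the divergence visits $g_{n,j,\infty}$ for all large $n$. Since $J$ is infinite, we can pass from $y$ through sufficiently many flawed states to reach some $g_{n',j',\infty}$ with $j'\in J$. We then continue through the states $g_{n,j',\infty}$ with $n>n'$. As $g_{n,j',\infty}\sim_\delta g_{n,j,\infty}$, this divergence satisfies (W) for every $K$.

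By Lemma~\ref{lem:transfer} with $\alpha=0$, the states $u_{0,\infty}$ and $u_{0,\zeta}$ agree on $\chi$.
\end{proof}

\noindent
Lemmas~\ref{lem:suff}, \ref{lem:necI} and~\ref{lem:necF} together give the classification.

\begin{theorem}\label{thm:class}
Suppose that $A$ contains a visible action, and let $N\subseteq\omega\cup\{\omega\}$.
\begin{enumerate}\itemsep0pt
\item[(i)] $\Strong$ is closed under $\Delta_N$ iff $N$ satisfies {\rm(I)}.
\item[(ii)] $\Weak$ is closed under $\Delta_N$ iff $N$ satisfies {\rm(I)} and {\rm(F)}.\qed
\end{enumerate}
\end{theorem}

\noindent
The set $N=\{0\}$ recovers the separation of $\Weak$ from $\Strong$. The set $N=\{\omega\}$ shows that even $\Strong$ cannot say that a formula alternates infinitely often along some divergence.

\paragraph{Comment on the hypotheses}
Theorem~\ref{thm:class} concerns unary modalities, and its negative half uses a visible action. We have not classified modalities of higher arity, nor the modalities $\Delta_N$ over the alphabet $\{\tau\}$. For formulas of infinite width $\kappa$ on $\lambda$-branching systems, with $\lambda$ infinite, Theorem~\ref{thm:hier} shows that $\Div$ cannot be eliminated within width $\kappa$ if $\kappa\leq\lambda$, and Theorem~\ref{thm:elim} shows that it can if $\kappa^\lambda=\kappa$. We leave the range $\lambda<\kappa<\kappa^\lambda$ open.

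\end{document}
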